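\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\operatorname{id}}

\title{Maps of degree one and Morse numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rudyak asked whether a map of degree one $M\to N$ between closed smooth manifolds forces the Morse number of $M$ to be at least that of $N$. We show that the answer is negative in every dimension $n\geq 4$, with arbitrarily large defect. In dimension four the same holds for the trisection genus. For $n\geq 15$ we also give counterexamples in which the map is an isomorphism on fundamental groups; there the source has Morse number at most $14$ and the target has Morse number at least $n$.
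\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper makes three points about handle decompositions and maps of degree one:
\begin{itemize}
\item A splitting of chain complexes over the group ring produces a map of degree one between doubles of $2$-handlebodies, whose Morse numbers can often be computed exactly.
\item Such a map can raise the Morse number in every dimension at least four. After stabilization, it can also raise the trisection genus in dimension four.
\item In high dimensions, projective modules give a second way of raising the Morse number, which does not change the fundamental group.
\end{itemize}

The \emph{Morse number} $\mu(M)$ of a closed smooth manifold $M$ is the least number of critical points of a Morse function on $M$. Equivalently, it is the least number of handles in a handle decomposition. A map $M\to N$ of degree one is surjective on fundamental groups and split surjective on homology, so the classical lower bounds for $\mu(M)$ are at least as large as those for $\mu(N)$. Rudyak \cite{Ru17}, who writes $\operatorname{Crit}^*$ for $\mu$, asked:
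\begin{quote}
If there is a map $M\to N$ of degree one, is $\mu(M)\geq\mu(N)$?
\end{quote}
He observed that this is true for simply connected manifolds of dimension at least six, where the Morse inequalities are sharp by Smale's theorem \cite{Sm62}. It is also true for surfaces. In dimension three it is the question whether maps of degree one can raise the Heegaard genus, which we do not address. The parallel question for possibly degenerate critical points is studied in \cite{KR23}.

We answer the question in all dimensions $n\geq4$. To the $2$-complex $K$ of a finite group presentation one associates a closed $n$-manifold $D_n(K)$, the double of an $n$-dimensional thickening of $K$. Write $\rk G$ for the least number of generators of a group $G$.

\begin{thmintro}\label{thmA}
Let $n\geq 4$ and let $K$ be a finite presentation complex with fundamental group $G$.
\begin{enumerate}
\item If the presentation has $\rk G$ generators, then $\mu(D_n(K))$ is twice the number of cells of $K$ (Proposition \ref{prop:morse}).
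\item Let $K'\subset K$ be obtained by deleting $2$-cells whose dual cochains in $C^2(K;\Z G)$ are coboundaries. Then there is a map of degree one $D_n(K')\to D_n(K)$ (Proposition \ref{prop:map}).
\end{enumerate}
\end{thmintro}

The map in (2) goes from the double with fewer handles to the one with more. We find presentations to which both parts apply, and obtain:

\begin{thmintro}\label{thmB}(Theorem \ref{thm:main})
For every $n\geq 4$ and $m\geq 2$ there are closed, connected, stably parallelizable $n$-manifolds $M,N$ and a map $M\to N$ of degree one such that
\[
\mu(M)=6m+4,\qquad \mu(N)=8m+2.
\]
\end{thmintro}

The four-dimensional analogue of the Heegaard genus is the trisection genus $g$ of Gay and Kirby \cite{GK16}. It is not monotone either.

\begin{thmintro}\label{thmC}(Theorem \ref{thm:trisection})
For every $m\geq 2$ there is a map of degree one $M\to N$ between closed oriented smooth $4$-manifolds with $g(N)\geq g(M)+2m-2$.
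\end{thmintro}

In these examples the map has a large kernel on fundamental groups. One might hope to recover the inequality by excluding this. That fails as well, and by a factor which grows with the dimension.

\begin{thmintro}\label{thmD}(Theorem \ref{thm:projective})
For every $n\geq 15$ there is a map of degree one $M\to N$ between closed, connected, stably parallelizable $n$-manifolds which induces an isomorphism $\pi_1(M)\cong\pi_1(N)\cong\Z/23$ and satisfies
\[
\mu(M)\leq 14,\qquad \mu(N)\geq n.
\]
\end{thmintro}

Several of the ingredients have a history. That a splitting of modules, rather than of spaces, suffices for a map of non-zero degree between doubles was shown for rational models by Milivojevi\'c, Stelzig and Zoller \cite[Theorem A]{MSZ22}. Theorem \ref{thmA}(2) is a counterpart over the integral group ring. Theorem \ref{thmB} rests on the fact that the augmentation ideal of a group can need fewer generators than the group \cite{CGK74}, which Damian \cite{Da02} used to separate the Morse number from the stable Morse number. We work with free products of groups $\Z/p\times\Z$. These go back to Epstein \cite{Ep61}, and the device of playing coprime torsion in different free factors against each other is familiar from \cite{HLM85,BT07,GL08}. Theorem \ref{thmC} uses the lower bound of Chu and Tillmann \cite{CT18}, which Aranda \cite{Ar20} showed to be attained for every fundamental group. Theorem \ref{thmD} uses Wall's finiteness obstruction \cite{Wa65}; for projective modules in the theory of Morse numbers see also \cite{Sh93}.

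Section \ref{sec:prelim} contains two elementary lemmas. In Section \ref{sec:doubles} we define the doubles and prove Theorem \ref{thmA}. Section \ref{sec:example} constructs the presentations needed for Theorem \ref{thmB} and then treats trisections. Theorem \ref{thmD} is proved in Section \ref{sec:projective}.

\section{Preliminaries}\label{sec:prelim}

Manifolds are smooth, compact and oriented, and corners are tacitly smoothed. For a Morse function $\varphi$ on a closed $n$-manifold $N$, let $c_j$ be the number of critical points of index $j$. Then $N$ is homotopy equivalent to a complex with $c_j$ cells of dimension $j$. Passing to $-\varphi$ exchanges $c_j$ and $c_{n-j}$. We write $b_j$ for the rational Betti numbers.

\begin{lem}\label{lem:lower}
Let $N$ be a closed connected $n$-manifold and $d=\rk\pi_1(N)$. Then
\[
\mu(N)\geq \chi(N)+4d\quad\text{if } n=4,\qquad
\mu(N)\geq 2(b_0-b_1+b_2)+4d\quad\text{if } n\geq5.
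\]
\end{lem}

\begin{proof}
Every Morse function has $c_1\geq d$ and $c_{n-1}\geq d$. For $n=4$ we have $\sum c_j=\chi(N)+2(c_1+c_3)$, which gives the claim. For $n\geq 5$, the Morse inequality $c_2-c_1+c_0\geq b_2-b_1+b_0$ gives
\[
c_0+c_1+c_2\geq (b_0-b_1+b_2)+2d.
\]
The same bound holds for $c_n+c_{n-1}+c_{n-2}$, and the two sets of indices are disjoint.
\end{proof}

All our maps of degree one arise as follows.

\begin{lem}\label{lem:retract}
Let $Z$ be an oriented cobordism between closed connected $n$-manifolds $M$ and $N$, and let $\rho\colon Z\to N$ be a retraction. Then $\rho|_M$ has degree one.
\end{lem}

\begin{proof}
The fundamental classes of $M$ and $N$ have the same image in $H_n(Z)$, and $\rho_*$ sends this image to $[N]$.
\end{proof}

Let $F$ be a free group with a surjection $F\to G$, $w\mapsto\bar w$, with kernel $R$. A \emph{crossed homomorphism} is a map $\delta\colon F\to\Z G$ with $\delta(vw)=\delta(v)+\bar v\,\delta(w)$. Its values on a basis of $F$ can be prescribed freely. For $r,s\in R$ and $w\in F$ one has
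\begin{equation}\label{eq:crossed}
\delta(rs)=\delta(r)+\delta(s),\qquad \delta(wrw^{-1})=\bar w\,\delta(r).
\end{equation}
Suppose that $K$ is the complex of a finite presentation of $G$ on a basis of $F$. Then crossed homomorphisms are the same as cellular $1$-cochains in
\[
C^*(K;\Z G)=\operatorname{Hom}_{\Z G}(C_*(\widetilde K),\Z G).
\]
The coboundary of $\delta$ takes the value $\delta(r)$ on the $2$-cell of a relator $r$.

\section{Doubles of handlebodies}\label{sec:doubles}

Let $K$ be the complex of a presentation with $d$ generators and $r$ relators. Choose a $4$-dimensional handlebody $W(K)\simeq K$ with one $0$-handle, $d$ one-handles, and $r$ two-handles attached along a link representing the relators. We choose the framings so that a parallelization of the $1$-handlebody extends over $W(K)$. If $K'\subset K$ is obtained by deleting relators, we take $W(K')\subset W(K)$ to be the corresponding sub-handlebody.

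\begin{defi}
For $n\geq4$ put $V_n(K)=W(K)\times D^{n-3}$ and $D_n(K)=\partial V_n(K)$.
\end{defi}

Thus $D_n(K)$ is the double of $W(K)\times D^{n-4}$. It is closed, connected and stably parallelizable. It depends on the choice of $W(K)$, but our statements hold for every choice. Turning the handles upside down, $V_n(K)$ is obtained from a collar on $D_n(K)$ by attaching handles of index at least $n-1$. In particular $\pi_1(D_n(K))\cong\pi_1(K)$.

\begin{prop}\label{prop:morse}
If $d=\rk\pi_1(K)$, then $\mu(D_n(K))=2(1+d+r)$ for all $n\geq4$.
\end{prop}

\begin{proof}
The handles of $W(K)\times D^{n-4}$ and their duals give a decomposition of the double with $2(1+d+r)=2\chi(K)+4d$ handles. For $n=4$ we have $\chi(D_4(K))=2\chi(K)$. For $n\geq5$ the inclusion $D_n(K)\to V_n(K)\simeq K$ is an isomorphism on homology in degrees at most $2$, so $b_0-b_1+b_2=\chi(K)$. In both cases Lemma \ref{lem:lower} gives $\mu(D_n(K))\geq2\chi(K)+4d$.
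\end{proof}

\begin{defi}
A relator $u$ of $K$ is \emph{split} if there is a crossed homomorphism $\delta\colon F\to\Z[\pi_1(K)]$ with $\delta(u)=1$ which vanishes on all the other relators. Equivalently, the cochain dual to the $2$-cell of $u$ is a coboundary.
\end{defi}

\begin{prop}\label{prop:map}
Let $K'$ be obtained from $K$ by deleting some split relators. Then for every $n\geq4$ there is a map $D_n(K')\to D_n(K)$ of degree one. For every closed connected $4$-manifold $B$ there is also a map $D_4(K')\# B\to D_4(K)\# B$ of degree one.
\end{prop}

\begin{proof}
Put $G=\pi_1(K)$, $M=D_n(K')$ and $N=D_n(K)$. The manifold $V_n(K)$ is obtained from $V_n(K')$ by attaching one $2$-handle for each deleted relator. Let $Z$ be the resulting cobordism from $M$ to $N$. Seen from the other end, $Z$ is obtained from $N\times I$ by attaching $(n-1)$-handles along the belt spheres of these $2$-handles. We will show that the belt spheres are null-homotopic in $N$. Then $Z$ retracts onto $N$, and Lemma \ref{lem:retract} applies.

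Let first $n=4$, and write $V=V_4(K)$. The pair $(V,\partial V)$ is $2$-connected and both spaces have fundamental group $G$. The relative Hurewicz theorem in the universal cover and Poincar\'e--Lefschetz duality give
\[
\pi_3(V,\partial V)\cong H_3(\widetilde V,\partial\widetilde V)\cong H^2(K;\Z G).
\]
Let $c\colon(D^3,S^2)\to(V,\partial V)$ be the cocore of the $2$-handle of a deleted relator $u$. With suitable choices of orientation and base path, its class corresponds to that of the cochain dual to the $2$-cell of $u$. This class vanishes because $u$ is split. So there is a homotopy $c_t$ of maps of pairs with $c_0=c$ and $c_1(D^3)\subset\partial V$.

For general $n$ we have $V_n(K)=V\times D^{n-4}$, and the cocore of the handle is $c\times\id$. The maps $c_t\times\id$ send $\partial(D^3\times D^{n-4})$ to $N$, and $c_1\times\id$ sends the whole disc $D^3\times D^{n-4}$ to $\partial V\times D^{n-4}\subset N$. Hence the belt sphere is null-homotopic in $N$.

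Finally, for $n=4$ the null-homotopies are maps from $D^3$ to a $4$-manifold. We may therefore assume that they miss a small ball in $N$ which is disjoint from the attaching regions. Form the connected sum with $B$ in this ball. The same $3$-handles then give a cobordism between $N\# B$ and $M\# B$ which retracts onto $N\# B$.
\end{proof}

\begin{rem}
Deleting $s$ split relators changes the chain complex over $\Z G$, up to homotopy, by adding a free summand of rank $s$ in degree one. Homologically, then, $K'$ is larger than $K$ although it has fewer cells. In $K$, each deleted $2$-cell cancels a $1$-cell at the level of chain complexes. If the presentation has only $\rk G$ generators, no such cancellation is possible geometrically.
\end{rem}

\section{A map of degree one raising the Morse number}\label{sec:example}

\subsection{Construction of the example}

We prove the following.

\begin{thm}\label{thm:main}
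For every $m\geq2$ there are presentation complexes $K'\subset K$ such that, for all $n\geq4$, there is a map of degree one $D_n(K')\to D_n(K)$ and
\[
\mu(D_n(K'))=6m+4,\qquad \mu(D_n(K))=8m+2.
\]
\end{thm}

Fix distinct primes $p_1,\dots,p_m$. Let $F$ be free on $x_1,y_1,\dots,x_m,y_m$, put $\sigma_i=x_iy_ix_i^{-1}y_i^{-1}$, and let
\[
G=\langle x_1,y_1,\dots,x_m,y_m\mid x_i^{p_i},\ \sigma_i\ (1\leq i\leq m)\rangle
=(\Z/p_1\times\Z)*\dots*(\Z/p_m\times\Z).
\]
Each free factor has rank two, so $\rk G=2m$ by Grushko's theorem. We keep the generators and change the relators.

\begin{lem}\label{lem:presentation}
The group $G$ has a presentation with $2m$ generators and $2m$ relators, of which $m-1$ are split.
\end{lem}

\begin{proof}
Put $v_i=y_ix_i^{p_i}y_i^{-1}\sigma_i^{p_i}$. The words $v_i,\sigma_i$ have the same normal closure as $x_i^{p_i},\sigma_i$.

Fix $i$ and drop the index, using the same letters for the images of $x,y$ in $G$. In $\Z G$ put
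\[
\nu=\sum_{k=0}^{p-1}x^k,\qquad \psi=\sum_{k=0}^{p-1}kx^k,
\qquad\text{so that}\qquad \nu^2=p\nu,\quad (x-1)\psi=p-\nu .
\]
Let $\partial$ be the crossed homomorphism with $\partial(x)=\nu$ and $\partial(y)=\psi$ which vanishes on the other generators. Then
\[
\partial(x^p)=\nu^2=p\nu,\qquad
\partial(\sigma)=(1-y)\nu+(x-1)\psi=p-y\nu .
\]
By \eqref{eq:crossed}, $\partial(v)=py\nu+p(p-y\nu)=p^2$. Restoring the indices, we have crossed homomorphisms $\partial_1,\dots,\partial_m$ with
\[
\big(\partial_i(v_j)\big)_{i,j}=\operatorname{diag}(p_1^2,\dots,p_m^2).
\]

The diagonal entries are pairwise coprime. By the Smith normal form there are $A,B\in GL_m(\Z)$ with
\[
A\operatorname{diag}(p_1^2,\dots,p_m^2)B=\operatorname{diag}(1,\dots,1,p_1^2\cdots p_m^2).
\]
Put $\delta_i=\sum_kA_{ik}\partial_k$. Write $B$ as a product of elementary column operations, and apply the corresponding Nielsen transformations to $(v_1,\dots,v_m)$. The resulting words $u_1,\dots,u_m$ generate the same subgroup of $F$ as the $v_j$. By \eqref{eq:crossed}, for $1\leq i\leq m-1$ and $1\leq j\leq m$ we have
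\[
\delta_i(u_j)=\begin{cases}1&\text{if } i=j,\\ 0&\text{if } i\neq j.\end{cases}
\]

Again by \eqref{eq:crossed}, every element of $(\Z G)^{m-1}$ is the value of $(\delta_1,\dots,\delta_{m-1})$ on some product of conjugates of $u_1^{\pm1},\dots,u_{m-1}^{\pm1}$. We can therefore multiply each $\sigma_k$ by such a product to obtain a word $\tau_k$ on which $\delta_1,\dots,\delta_{m-1}$ all vanish. None of these operations changes the normal closure of the set of relators, so
\[
G=\langle x_1,y_1,\dots,x_m,y_m\mid u_1,\dots,u_m,\tau_1,\dots,\tau_m\rangle .
\]
For $i\leq m-1$, the crossed homomorphism $\delta_i$ shows that $u_i$ is split.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $K$ be the complex of the presentation in Lemma \ref{lem:presentation}, and obtain $K'$ by deleting $u_1,\dots,u_{m-1}$. Proposition \ref{prop:map} gives the map. The group $\pi_1(K')$ has $2m$ generators and surjects onto $G$, so it also has rank $2m$. Hence Proposition \ref{prop:morse} applies to both complexes, and
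\[
\mu(D_n(K'))=2\big(1+2m+(m+1)\big),\qquad \mu(D_n(K))=2(1+2m+2m).\qedhere
\]
\end{proof}

For $m=2$ the Morse numbers are $16$ and $18$, and the target may be taken to have fundamental group $(\Z/2\times\Z)*(\Z/3\times\Z)$.

\subsection{Trisection genus}

A $(g;k_1,k_2,k_3)$-\emph{trisection} of a closed connected $4$-manifold $X$ is a decomposition into three pieces $\natural^{k_i}S^1\times D^3$. Their pairwise intersections are $3$-dimensional handlebodies of genus $g$, and their common intersection is a surface of genus $g$. The least possible $g$ is the \emph{trisection genus} $g(X)$. One has $\chi(X)=2+g-k_1-k_2-k_3$ and $k_i\geq\rk\pi_1(X)$, which gives the bound of \cite{CT18}:
\begin{equation}\label{eq:CT}
g(X)\geq\chi(X)-2+3\rk\pi_1(X).
\end{equation}

For upper bounds we use \cite[Lemma 14]{GK16}, in the form given in \cite[Proposition 4.2]{MSZu16}. Suppose that $X$ has one $0$-handle, $d$ one-handles, $\ell$ two-handles, $d$ three-handles and one $4$-handle. Let $L\subset Q=\#^dS^1\times S^2$ be the attaching link of the $2$-handles. Suppose that $Q$ has a Heegaard splitting of genus $g$ in which one handlebody is a boundary connected sum of solid tori, and that $L$ consists of the cores of $\ell$ of them. Then $X$ has a $(g;d,g-\ell,d)$-trisection.

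\begin{lem}\label{lem:stable}
Let $X$ have one $0$-handle, $d$ one-handles, $d$ three-handles, one $4$-handle, and any number of $2$-handles. Then there is a connected sum $B$ of $S^2$-bundles over $S^2$ (possibly $B=S^4$) such that $X\# B$ has a $(g;d,d,d)$-trisection for some $g$.
\end{lem}

\begin{proof}
Let $L\subset Q$ and $\ell$ be as above. Choose a wedge of $d$ circles in $Q\setminus L$ representing a free basis $\alpha_1,\dots,\alpha_d$ of $\pi_1(Q)$, and join it by an arc to each component of $L$. The resulting graph lies in the $1$-skeleton of a triangulation of $Q$. So a neighbourhood of it becomes a Heegaard handlebody $H$ after $1$-handles are added. Sliding the feet of these handles, we may write
\[
H=H_0\,\natural\,T_1\,\natural\cdots\natural\,T_\ell .
\]
Here the $T_i$ are tubular neighbourhoods of the components of $L$, and $\pi_1(H_0)$ has a free basis $\alpha_1,\dots,\alpha_d,\beta_1,\dots,\beta_k$.

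Multiplying each $\beta_j$ by a word in the $\alpha_i$, we may assume that $\beta_j$ is trivial in $\pi_1(Q)$. Nielsen transformations are realized by handle slides. Hence $H_0$ is a boundary connected sum of $d+k$ solid tori whose cores represent this basis. Let $J_1,\dots,J_k$ be the cores representing the $\beta_j$.

Add to $L$ the knots $J_j$, with arbitrary framings, and a $0$-framed meridian $J_j'$ of each. Sliding over $J_j'$ changes any chosen crossing involving $J_j$, and $J_j$ is null-homotopic in $Q$. So each pair $(J_j,J_j')$ can be split off as a Hopf link with a $0$-framed component. The enlarged link, with $d$ three-handles and one $4$-handle, therefore describes $X\# B$, where $B$ is a connected sum of $k$ bundles over $S^2$ with fibre $S^2$ (compare \cite[Section 5.2]{GS99}).

Place $J_j'$ just outside $H$, parallel to a meridian curve on $\partial H$, and join it to $H$ by a short arc. Adding a neighbourhood of $J_j'$ and of this arc to $H$ is a stabilization of the Heegaard splitting. After $k$ such stabilizations the genus is $\ell+d+2k$, and the $\ell+2k$ components of the enlarged link are cores of distinct summands. The result quoted above gives an $(\ell+d+2k;d,d,d)$-trisection of $X\# B$.
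\end{proof}

\begin{thm}\label{thm:trisection}
Let $K'\subset K$ be as in the proof of Theorem \ref{thm:main}. There is a connected sum $B$ of $S^2$-bundles over $S^2$ such that $M=D_4(K')\# B$ maps with degree one to $N=D_4(K)\# B$, and $g(N)\geq g(M)+2m-2$.
\end{thm}

\begin{proof}
Lemma \ref{lem:stable} applies to $D_4(K')$ with $d=2m$. For the resulting $B$ we have $g(M)\leq\chi(M)-2+6m$. Since $\pi_1(N)=G$ has rank $2m$, inequality \eqref{eq:CT} gives $g(N)\geq\chi(N)-2+6m$. Moreover,
\[
\chi(N)-\chi(M)=2\big(\chi(K)-\chi(K')\big)=2m-2.
\]
The map is provided by Proposition \ref{prop:map}.
\end{proof}

\section{An example with isomorphic fundamental groups}\label{sec:projective}

We now use a different phenomenon. A direct summand of a chain complex with few free generators need not have a model with few free generators.

\begin{thm}\label{thm:projective}
For every $n\geq9$ there is a map of degree one $M\to N$ between closed, connected, stably parallelizable $n$-manifolds which induces an isomorphism $\pi_1(M)\cong\pi_1(N)\cong\Z/23$, with $\mu(M)\leq14$ and $\mu(N)\geq n$.
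\end{thm}

Put $\Lambda=\Z[\Z/23]$ and $b=\lfloor(n-1)/2\rfloor\geq4$. By Rim's theorem \cite[\S3]{Mi71}, $\widetilde K_0(\Lambda)$ is the ideal class group of $\Z[\zeta_{23}]$, which is non-zero. The ring $\Lambda$ is commutative, Noetherian and one-dimensional, with connected spectrum. By Serre's splitting theorem, every non-zero finitely generated projective $\Lambda$-module is thus the sum of a free module and an invertible one.

Choose an invertible module $P$ with $[P]\neq0$ in $\widetilde K_0(\Lambda)$. The module $P\oplus P^\vee$ has trivial determinant, so it is isomorphic to $E:=\Lambda^2$. Let $e\in\operatorname{End}(E)$ be the projection onto $P$, and put $f=1-e$. Let $K_0$ be the complex of the presentation $\langle t\mid t^{23}\rangle$, which has three cells.

\begin{lem}\label{lem:swindle}
Let $\varepsilon_4\in\{e,f\}$ and $\varepsilon_{j+1}=1-\varepsilon_j$ for $j\geq4$. There is a complex $K(\varepsilon_4)$, obtained from $K_0$ by attaching two cells in each dimension $3,\dots,b$, which retracts onto $K_0$ and whose chain complex over $\Lambda$ is the direct sum of $C_*(\widetilde K_0)$ and
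\[
E\xleftarrow{\ \varepsilon_4\ }E\xleftarrow{\ \varepsilon_5\ }\cdots\xleftarrow{\ \varepsilon_b\ }E
\qquad\text{(in degrees $3,\dots,b$).}
\]
\end{lem}

\begin{proof}
We construct the skeleta $K^j$ together with retractions $\rho\colon K^j\to K_0$. For $j\geq4$, the $j$-cells will be attached along the images of the two basis vectors under a $\Lambda$-linear map $\phi_j\colon E\to\pi_{j-1}(K^{j-1})$ with $\phi_j\varepsilon_j=\phi_j$ and $\rho_*\phi_j=0$. The last condition allows us to extend $\rho$ over $K^j$.

Start with $K^3=K_0\vee S^3\vee S^3$. Let $\phi_4$ be $\varepsilon_4$ followed by the map $E\to\pi_3(K^3)$ given by the two spheres.

Suppose that $K^j$ has been built. Then $\pi_j(K^j,K^{j-1})\cong E$, and the boundary map to $\pi_{j-1}(K^{j-1})$ is $\phi_j$, which vanishes on $\im\varepsilon_{j+1}$. This submodule is projective, so its inclusion into $E$ lifts to a linear map $\lambda\colon\im\varepsilon_{j+1}\to\pi_j(K^j)$. Subtracting the component of $\lambda$ in the summand $\pi_j(K_0)$, we may assume $\rho_*\lambda=0$. Put $\phi_{j+1}=\lambda\varepsilon_{j+1}$. The resulting cellular differential in degree $j+1$ is $\varepsilon_{j+1}$.
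\end{proof}

Put $K=K(f)$ and $L=K(f)\cup_{K_0}K(e)$. Then $L$ retracts onto $K$, and there is a chain homotopy equivalence
\begin{equation}\label{eq:K}
C_*(\widetilde K)\simeq C_*(\widetilde K_0)\oplus P[3]\oplus P'[b].
\end{equation}
Here $P'$ is $P$ or $P^\vee$, and $P[j]$ denotes $P$ placed in degree $j$.

Since $n\geq2b+1$, we can thicken $K_0\subset K\subset L$ to parallelizable $n$-dimensional handlebodies $W_0\subset W_K\subset W_L$, with one handle for each cell and the same chain complexes over $\Lambda$; see \cite{Wa66}. Indeed, proceeding skeleton by skeleton, every attaching map is represented by an embedded sphere in the boundary, with a framing that allows the parallelization to extend. By general position, the spheres belonging to a subcomplex avoid the handles which do not belong to it. Let
\[
M=\partial(W_L\times I),\qquad N=\partial(W_K\times I)
\]
be the doubles. Theorem \ref{thm:projective} follows from the next three lemmas.

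\begin{lem}
There is a map $M\to N$ of degree one inducing an isomorphism on $\pi_1$.
\end{lem}

\begin{proof}
Put $V=W_K\times I$. Up to a collar, $W_L\times I=V\cup_NZ$, where $Z$ is a cobordism from $N$ to $M$ with handles of index between $3$ and $b$. A retraction of $W_L\times I$ onto $V$ restricts to a map of pairs $(Z,N)\to(V,N)$ which is the identity on $N$.

The manifold $V$ is built from $N$ by attaching handles of index at least $n+1-b\geq b+2$. So $\pi_i(V,N)=0$ for $i\leq b+1$, and our map compresses into $N$ relative to $N$. This gives a retraction $Z\to N$, and we apply Lemma \ref{lem:retract}. Seen from either end, the handles of $Z$ have index at least $3$. Both ends therefore include into $Z$ by isomorphisms on $\pi_1$.
\end{proof}

\begin{lem}
We have $\mu(M)\leq14$.
\end{lem}

\begin{proof}
The handle chain complex of $(W_L,W_0)$ is $E\oplus E$ in each of the degrees $3,\dots,b$. Its differentials are alternately $f\oplus e$ and $e\oplus f$. The matrix
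\[
U=\begin{pmatrix}e&f\\-f&e\end{pmatrix}
=\begin{pmatrix}1&f\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-f&1\end{pmatrix}
\begin{pmatrix}1&f\\0&1\end{pmatrix}
\]
is a product of elementary matrices over $\Lambda$. It satisfies
\[
U(e\oplus f)U^{-1}=1\oplus0,\qquad U(f\oplus e)U^{-1}=0\oplus1.
\]
Change the basis in every degree by $U$. The complex becomes a based direct sum of $E[3]$, $E[b]$, and complexes $E\xrightarrow{\id}E$.

We have $n\geq9$, all indices lie between $3$ and $n-4$, and all level sets have fundamental group $\Z/23$. So the handle moves from the proof of the $s$-cobordism theorem apply \cite[Chapter 1]{Lu02}: elementary changes of basis are realized by handle slides, and handles which cancel algebraically can be cancelled geometrically. Thus $W_L$ has a decomposition consisting of the three handles of $W_0$, two $3$-handles and two $b$-handles. Its double has one with $14$ handles.
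\end{proof}

\begin{lem}
We have $\mu(N)\geq n$.
\end{lem}

\begin{proof}
Take a Morse function on $N$. It gives a complex $C$ of free $\Lambda$-modules of ranks $c_j$ which is chain homotopy equivalent to $C_*(\widetilde N)$. The inclusion $N\to V\simeq K$ is $(b+1)$-connected. Hence it induces a chain map $C\to C_*(\widetilde K)$ which is an isomorphism on homology in degrees at most $b$.

We claim that $c_j\geq1$ for $0\leq j\leq b$. For $j\leq2$ this holds because $\pi_1(N)$ is not free. For $j=3$ and $j=b$ it holds because $H_j(C)\neq0$, by \eqref{eq:K}. Suppose that $c_j=0$ for some $j$ with $3<j<b$. Then the part $C_{<j}$ of $C$ in degrees below $j$ is a direct summand of $C$. By \eqref{eq:K}, the composite
\[
C_{<j}\longrightarrow C_*(\widetilde K)\longrightarrow C_*(\widetilde K_0)\oplus P[3]
\]
is a quasi-isomorphism of bounded complexes of finitely generated projective modules. Their Euler characteristics in $\widetilde K_0(\Lambda)$ therefore agree. The first is $0$ and the second is $-[P]$, a contradiction.

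Applying the claim to the negative of the function gives $c_j\geq1$ for $n-b\leq j\leq n$ as well. Since $n-b>b$, there are at least $2b+2\geq n$ critical points.
\end{proof}

\begin{rem}
By Theorem \ref{thm:projective}, no function of $\mu(M)$ alone bounds $\mu(N)$ in all dimensions at once, even for maps inducing isomorphisms on fundamental groups. In a fixed dimension, Theorem \ref{thm:main} shows that $\mu(N)-\mu(M)$ is unbounded, while the ratio $\mu(N)/\mu(M)$ in those examples tends to $4/3$. Our examples do not decide whether this ratio is bounded in a fixed dimension. Nor do they bear on simply connected $4$-manifolds, for which a positive answer to Rudyak's question would imply the smooth Poincar\'e conjecture.
\end{rem}

\end{document}
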